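\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\gin}{gin}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newtheorem{alg}[thm]{\bf Algorithm}
\numberwithin{equation}{section}

\title{Local cohomology tables and lexicographic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
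A Boij-S\"oderberg theory for the local cohomology tables of graded modules has been available in dimension at most two and for special classes of modules. We establish it in every dimension. Each table is, in a unique way, a positive rational series of tables of explicit modules taken along a chain. The series is finite for generalized Cohen-Macaulay modules. The proof replaces a module by a lexicographic submodule of a sum of supernatural modules. We deduce the extremal rays of the closed cones of tables, generators of the exact cone in dimension three, and the rationality of the coefficients in the Eisenbud-Schreyer decomposition of a coherent sheaf.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a finitely generated graded module over $S=K[x_1,\dots,x_n]$. The numbers
$$
\eta_{i,j}(M)=\dim_K H^i_\mm(M)_j
$$
form the {\em local cohomology table} $\eta(M)$. This table determines the Hilbert function, the depth, the dimension, and the regularity of $M$. One would like to know which tables occur.

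For sheaves there is a good answer up to scaling. While proving the conjectures of Boij and S\"oderberg \cite{BS}, Eisenbud and Schreyer \cite{ES1} decomposed the cohomology tables of vector bundles on projective space. Later they showed \cite{ES2} that the table of any coherent sheaf $\cF$ is a unique, possibly infinite, sum
$$
\gamma(\cF)=\sum_{z} q_z\,\gamma^z
$$
of {\em supernatural} tables along a chain (cf.\ Section \ref{sec-tables}). They left open whether the positive numbers $q_z$ are rational.

Erman asked if there is a similar theory for local cohomology (cf.\ the introduction of \cite{DS}). The theorem for sheaves does not account for $H^1_\mm(M)$, which depends on the position of $M$ in the module of sections of its sheaf. De Stefani and Smirnov \cite{DS} solved the problem for $\dim M\le 2$. There the building blocks are the shifts of $K$, of $K[x]$, and of the ideals $(x,y)^t\subset K[x,y]$. Using partial generic initial modules, Caviglia and De Stefani \cite{CD} extended this to modules of E-depth at least $n-2$. Meng \cite{Me} treated sequentially almost Cohen-Macaulay modules and obtained partial results in dimension three. To our knowledge, the problem for arbitrary modules has remained open in every dimension greater than two.

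We solve it in all dimensions. To a sequence of integers $w=(z_0>z_1>\dots>z_s)$ we attach the module $E_w$ of sections of degree at least $z_0$ of a supernatural sheaf with roots $z_1,\dots,z_s$. In Section \ref{sec-lex} we show that every module $M$ satisfies
$$
\eta(M)=\eta(H^0_\mm(M))+\sum_{w\in W} r_w\,\eta(E_w)
$$
for a unique chain $W$ and unique positive numbers $r_w$. In Section \ref{sec-rat} we prove that the $r_w$ are rational, and that $W$ is finite if $M$ is generalized Cohen-Macaulay. It follows that the coefficients $q_z$ of Eisenbud and Schreyer are always rational.

Our strategy has a parallel in the work of Nagel and R\"omer \cite{NR} on extended degrees. They study $F/U$, where $F$ is free, by replacing $U$ with $\gin(U)$ or with the lexicographic submodule $U^{lex}$. This keeps the Hilbert function and produces a module whose local cohomology is a sum of explicit contributions. The price is that local cohomology can grow \cite{Sb}, and the homological degree can move in either direction \cite[Section 6]{NR}. We also use the lexicographic rule, which fills the summands of an ambient direct sum one after the other, but we take supernatural modules as the summands. Then the table does not change at all. What has to be proved is that the lexicographic filling grows like a submodule. This is a Macaulay type inequality for the sections of an arbitrary coherent sheaf. We obtain it from the pairing between pure resolutions and sheaves introduced in \cite{ES1,ES2} (cf.\ also \cite{EE}).

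In Section \ref{sec-cones} we describe the closed cones spanned by local cohomology tables and show that the modules $E_w$ give exactly their extremal rays. De Stefani and Smirnov also asked for a minimal set of tables that generates all tables of modules of dimension at most $d$ by {\em finite} sums. In Section \ref{sec-three} we find generators for $d=3$ and deduce that no minimal set exists if $d\ge 3$. Thus series cannot be avoided. For $d\ge4$ we determine the closed cones, but we do not decide which infinite series are multiples of the table of a module. The final section contains an algorithm for the decomposition.

\section{Tables and root sequences}\label{sec-tables}

In this section we fix notation, state the results that we quote, and introduce the modules $E_w$. Our general reference is \cite{BH}.

The field $K$ is infinite and of arbitrary characteristic. The ring $S=K[x_1,\dots,x_n]$ is standard graded, $\mm=(x_1,\dots,x_n)$, and $\PP=\PP^{n-1}$. The letter $M$ denotes a finitely generated graded $S$-module. We write $H_M$ for its Hilbert function, $\indeg M$ for its least non-zero degree, and
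$$
\reg M=\max\{i+j : H^i_\mm(M)_j\ne0\}.
$$
A {\em table} is an array of real numbers with rows $0\le i\le n$ and columns $j\in\Z$. Convergence of tables always means entrywise convergence. By local duality, each row of $\eta(M)$ vanishes for $j\gg0$ and agrees with a polynomial in $j$ for $j\ll0$.

If $L=H^0_\mm(M)$, then
$$
\eta(M)=\eta(L)+\eta(M/L),\qquad \eta(L)=\sum_j H_L(j)\,\eta(K(-j)).
$$
So we may usually assume that $L=0$. Let $\cF$ be the sheaf of $M$ on $\PP$, and let $\gamma(\cF)$ be its table, $\gamma_{i,j}(\cF)=\dim_K H^i(\PP,\cF(j))$. Then $M$ is a submodule of $\bigoplus_j H^0(\PP,\cF(j))$, and
\begin{equation}\label{eq-sheaf}
\eta_{1,j}(M)=\gamma_{0,j}(\cF)-H_M(j),\qquad \eta_{i+1,j}(M)=\gamma_{i,j}(\cF)\ \text{ for } i\ge1.
\end{equation}

A {\em root sequence} is a sequence of integers $z=(z_1>\dots>z_s)$ with $0\le s\le n-1$. We put $z_l=-\infty$ for $l>s$ and order root sequences termwise. A {\em chain} is a totally ordered set. Let
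$$
\chi_z(j)=\prod_{l=1}^s(j-z_l).
$$
The table $\gamma^z$ has the entry $\gamma^z_{i,j}=|\chi_z(j)|$ if exactly $i$ of the roots exceed $j$. All its other entries are zero.

The table $\gamma^z$ belongs to a sheaf \cite{ES1}. Indeed, multiplication of binary linear forms defines a finite map $\pi\colon(\PP^1)^s\to\PP^s\subset\PP$ with $\pi^*\cO(1)=\cO(1,\dots,1)$. By the K\"unneth formula, $\cE_z=\pi_*\cO(-z_1-1,\dots,-z_s-1)$ satisfies $\gamma(\cE_z)=\gamma^z$. For $s=0$ this is the structure sheaf of a point.

We use two results of Eisenbud and Schreyer. In characteristic zero, the first one is due to Eisenbud, Fl{\o}ystad, and Weyman \cite{EFW}.

\begin{thm}[\cite{ES1}]\label{thm-pure}
Let $R$ be a polynomial ring in $c$ variables over $K$, and let $a_0>\dots>a_c$ be integers. Then some non-zero graded $R$-module of finite length has a minimal free resolution
$$
0\to R(a_c)^{b_c}\to\dots\to R(a_1)^{b_1}\to R(a_0)^{b_0}.
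$$
\end{thm}

The ranks in such a resolution satisfy the equations of Herzog and K\"uhl \cite{HK}:
\begin{equation}\label{eq-HK}
\sum_{p=0}^c(-1)^p\,b_p\,f(a_p)=0\quad\text{for every polynomial $f$ of degree less than $c$.}
\end{equation}

\begin{thm}[{\cite[Theorem 0.1]{ES2}}]\label{thm-ES}
For every coherent sheaf $\cF$ on $\PP$ there are a unique chain $Z$ of root sequences and unique real numbers $q_z>0$ such that $\gamma(\cF)=\sum_{z\in Z}q_z\gamma^z$.
\end{thm}

Now we introduce our building blocks.

\begin{defn}
A {\em marked sequence} is a sequence of integers $w=(z_0>z_1>\dots>z_s)$ with $0\le s\le n-1$. We write $w=(z_0,z)$ with a root sequence $z$, and we set
$$
\chi_w=\chi_z,\qquad E_w=\bigoplus_{j\ge z_0}H^0(\PP,\cE_z(j)),\qquad \delta^w=\eta(E_w).
$$
Marked sequences are also padded with $-\infty$ and ordered termwise.
\end{defn}

The module $E_w$ is finitely generated, of dimension $s+1$ and of positive depth. For example, $E_{(t)}=K[x_1](-t)$, and $E_{(t,-1)}$ is the ideal $(x_1,x_2)^t$ of $K[x_1,x_2]$. By (\ref{eq-sheaf}),
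\begin{equation}\label{eq-delta}
\delta^w_{i,j}=
\begin{cases}
|\chi_w(j)| & \text{if } 1\le i\le s+1 \text{ and } z_i<j<z_{i-1},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

By a {\em series} we mean a convergent sum $\sum_{w\in W}r_w\delta^w$ with real coefficients $r_w>0$. If $W$ is a chain we call it a {\em chain series}. For a table $\eta$ and $0\le k<n$ put
$$
\rho_k(\eta)=\sup\{i+j-k : i>k,\ \eta_{i,j}\ne0\},
$$
where $\sup\emptyset=-\infty$. Let $\rho(\eta)=(\rho_0(\eta),\dots,\rho_{n-1}(\eta))$.

\begin{lem}\label{lem-corner}
Let $\eta=\sum_{w\in W}r_w\delta^w$ be a non-zero series with $\rho_0(\eta)<\infty$.
\begin{enumerate}
\item[(a)] For each $k$, $\rho_k(\eta)$ is the maximum of the entries $z_k$ of the members of $W$.
\item[(b)] If $W$ is a chain, then $w=\rho(\eta)$ is its largest member, and
$$
r_w=\min\bigl\{\eta_{i,j}/\delta^w_{i,j} : 1\le i\le s+1,\ j=z_{i-1}-1,\ \delta^w_{i,j}\ne0\bigr\}.
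$$
\item[(c)] The table $\eta$ has at most one expression as a chain series.
\end{enumerate}
\end{lem}

\begin{proof}
(a) All terms are non-negative, so it suffices to show $\rho_k(\delta^w)=z_k$. This is clear for $k>s$. Let $k\le s$. If $i>k$ and $\delta^w_{i,j}\ne0$, then $j\le z_{i-1}-1\le z_k-(i-k)$. Equality is attained at $j=z_{i-1}-1$ for the least $i>k$ with $z_i<z_{i-1}-1$.

(b) By (a), each coordinate attains its maximum on every non-empty subset of $W$. As $W$ is a chain, every such subset has a largest member. For $W$ itself this is $w=\rho(\eta)$.

Each of the displayed quotients is at least $r_w$, with equality if $W=\{w\}$. Otherwise let $w'$ be the largest member of $W\setminus\{w\}$, and let $k$ be maximal with $z'_k<z_k$. Then $z_{k+1}=z'_{k+1}$ is either $-\infty$ or less than $z'_k$. In both cases $z_{k+1}<z_k-1$. Hence $\delta^w$ is non-zero in position $(k+1,z_k-1)$, whereas $\delta^{w''}$ vanishes there for every $w''\le w'$. The quotient in this position equals $r_w$.

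(c) We have seen that the chain of any such expression is well-ordered from the top. By (b), once a set of leading terms has been subtracted, the remaining table determines the next term. Now use transfinite induction.
\end{proof}

The next lemma is Serre's formula for series.

\begin{lem}\label{lem-serre}
Let $\eta=\sum_{w\in W}r_w\delta^w$ be a series, and assume that $z_0\ge a$ for all $w\in W$. Then $\sum_w r_w\chi_w$ converges coefficientwise to a polynomial $P$ of degree less than $n$, and for all $j\in\Z$
$$
P(j)-\sum_{i\ge1}(-1)^{i-1}\eta_{i,j}=\sum_{w\in W,\ z_0\le j}r_w\chi_w(j).
$$
In particular, $P$ interpolates the alternating sums of the columns $a-n,\dots,a-1$ of $\eta$.
\end{lem}

\begin{proof}
For $j<a$ we have $\sum_w r_w|\chi_w(j)|=\sum_i\eta_{i,j}<\infty$. Lagrange interpolation at $n$ such integers gives absolute convergence of the coefficients. By (\ref{eq-delta}), the sum $\sum_i(-1)^{i-1}\delta^w_{i,j}$ equals $\chi_w(j)$ if $j<z_0$ and vanishes if $j\ge z_0$. The formula follows.
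\end{proof}

\section{Lexicographic modules}\label{sec-lex}

The purpose of this section is to prove the decomposition theorem. Throughout it, $M\ne0$ is a module with $H^0_\mm(M)=0$, its sheaf is $\cF$, and $\gamma(\cF)=\sum_{z\in Z}q_z\gamma^z$ is the expansion of Theorem \ref{thm-ES}. For $z\in Z$ we set
$$
c_z(j)=q_z\gamma^z_{0,j},\qquad A_z(j)=\sum_{y\in Z,\ y<z}c_y(j).
$$
Thus $c_z(j)=q_z\chi_z(j)>0$ if $j>z_1$, and $c_z(j)=0$ otherwise.

Think of the sections of $\cF$ as a direct sum whose summand $z$ has dimension $c_z(j)$ in degree $j$. A lexicographic subspace of dimension $H_M(j)$ fills these summands in increasing order of $z$. After the summands below $z$ are full, the amount $H_M(j)-A_z(j)$ is left. The following result says that this amount grows at least as fast as the summand $z$ does. For $\cF=\cO_\PP$ it is the linear form of Macaulay's bound (cf.\ \cite{BoSm}).

\begin{prop}\label{prop-mac}
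For every $z\in Z$ and every integer $j>z_1$ we have
$$
\frac{H_M(j)-A_z(j)}{\chi_z(j)}\ \le\ \frac{H_M(j+1)-A_z(j+1)}{\chi_z(j+1)}.
$$
\end{prop}

\begin{proof}
Let $z=(z_1>\dots>z_s)$. Since $K$ is infinite, there are linearly independent linear forms $\ell_0,\dots,\ell_s$ such that each $\ell_k$ is a non-zero divisor on the sheaf $\cF/(\ell_0,\dots,\ell_{k-1})\cF$. Apply Theorem \ref{thm-pure} to $R=K[\ell_0,\dots,\ell_s]$ and
$$
(a_0,a_1,a_2,\dots,a_{s+1})=(j+1,\,j,\,z_1,\dots,z_s).
$$
We get a module $N$ of finite length. Its resolution induces a complex of sheaves
$$
0\to\cF(a_{s+1})^{b_{s+1}}\to\dots\to\cF(a_1)^{b_1}\to\cF(a_0)^{b_0}\to0,
$$
whose homology is the sheaf of $\operatorname{Tor}^R_\bullet(N,M)$. The module $N$ has a finite filtration by shifts of $K$, and the Koszul complex of $\ell_0,\dots,\ell_s$ on $\cF$ is acyclic. Hence our complex has homology only at its right end.

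Consider the hypercohomology spectral sequence
$$
E_1^{-p,i}=H^i(\PP,\cF(a_p))^{b_p},
$$
and call $p-i$ the level of this term. Each differential lowers the level by one. By what we just showed, $E_\infty$ vanishes in all levels $k\ge1$. Let $e_k$ be the total dimension of the $E_1$-terms of level $k$. Let $u_k$ be the sum of the ranks of all differentials, on all pages, that start in level $k$. Then $e_k=u_k+u_{k+1}$ for $k\ge1$. Therefore
$$
u_2=\sum_{k\ge2}(-1)^ke_k=\Lambda(\gamma(\cF)),\quad\text{where}\quad
\Lambda(\gamma)=\sum_{p=2}^{s+1}\sum_{i=0}^{p-2}(-1)^{p-i}\,b_p\,\gamma_{i,a_p}.
$$

The first differential leaving $E_1^{-1,0}$ is a map
$$
\partial\colon H^0(\PP,\cF(j))^{b_1}\to H^0(\PP,\cF(j+1))^{b_0}.
$$
All later differentials leaving this position are zero, and $E_\infty^{-1,0}=0$. So the kernel of $\partial$ is used up by differentials coming from level two, and $\dim_K\ker\partial\le u_2$. On the other hand, $\partial$ is given by a matrix of linear forms. Hence it maps $M_j^{b_1}$ into $M_{j+1}^{b_0}$. We conclude that
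\begin{equation}\label{eq-key}
b_1H_M(j)-b_0H_M(j+1)\ \le\ \Lambda(\gamma(\cF))=\sum_{y\in Z}q_y\Lambda(\gamma^y).
\end{equation}
The last equality holds because $\Lambda$ involves only finitely many entries.

It remains to evaluate $\Lambda(\gamma^y)$. Every $y\in Z$ is comparable with $z$, and $a_p=z_{p-1}$ for $p\ge2$.

Assume $y\ge z$. For $p\geq 2$, either $a_p$ is a root of $y$, or at least $p-1$ roots of $y$ exceed $a_p$. In both cases $\gamma^y_{i,a_p}=0$ for $i\le p-2$. Thus $\Lambda(\gamma^y)=0$.

Assume $y<z$. For $p\ge2$, at most $p-2$ roots of $y$ exceed $a_p$, so $\sum_{i\le p-2}(-1)^i\gamma^y_{i,a_p}=\chi_y(a_p)$. Moreover, $\chi_y$ has degree at most $s$. Using (\ref{eq-HK}) and $j>z_1\ge y_1$, we get
$$
\Lambda(\gamma^y)=\sum_{p\ge2}(-1)^pb_p\,\chi_y(a_p)=b_1\chi_y(j)-b_0\chi_y(j+1)=b_1\gamma^y_{0,j}-b_0\gamma^y_{0,j+1}.
$$

Now (\ref{eq-key}) becomes
$$
b_1\bigl(H_M(j)-A_z(j)\bigr)\le b_0\bigl(H_M(j+1)-A_z(j+1)\bigr).
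$$
Finally, (\ref{eq-HK}) for $f=\chi_z$ gives $b_1\chi_z(j)=b_0\chi_z(j+1)$. Dividing by this positive number proves the claim.
\end{proof}

We come to the main result.

\begin{thm}\label{thm-main}
Let $M\ne0$ be a finitely generated graded $S$-module with $H^0_\mm(M)=0$. Then there are a unique chain $W$ of marked sequences and unique numbers $r_w>0$ such that
$$
\eta(M)=\sum_{w\in W}r_w\,\eta(E_w).
$$
Every $w\in W$ satisfies $\indeg M\le z_0\le\reg M$. Furthermore, $H_M=\sum_{w\in W}r_wH_{E_w}$, and $q_z=\sum_t r_{(t,z)}$ for all $z\in Z$.
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{lem-corner}(c). To prove existence, let $\varphi_z(j)$ be the filled fraction of the summand $z$ in degree $j$. That is, $\varphi_z(j)=0$ for $j\le z_1$, and
$$
\varphi_z(j)=\min\Bigl\{1,\ \max\Bigl\{0,\ \frac{H_M(j)-A_z(j)}{c_z(j)}\Bigr\}\Bigr\}\quad\text{for } j>z_1.
$$
By Proposition \ref{prop-mac}, $\varphi_z$ is a non-decreasing function of $j$. It vanishes for $j<\indeg M$.

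We claim that $\varphi_z(j)=1$ for $j\ge\reg M$. First, $z_1<\reg M$. Indeed, if $z$ is not empty, let $i\ge1$ be minimal with $z_{i+1}<z_i-1$. Then $\gamma^z_{i,z_1-i}\ne0$, so $H^{i+1}_\mm(M)_{z_1-i}\ne0$ by (\ref{eq-sheaf}). Second, for $j\ge\reg M$ we have $H_M(j)=\gamma_{0,j}(\cF)\ge A_z(j)+c_z(j)$. The claim follows.

Fix $j$. The intervals $[A_z(j),A_z(j)+c_z(j)]$ with $z\in Z$ have disjoint interiors. They lie in $[0,\gamma_{0,j}(\cF)]$, and their lengths add up to $\gamma_{0,j}(\cF)$. The intersection of such an interval with $[0,H_M(j)]$ has length $\varphi_z(j)c_z(j)$. Hence
\begin{equation}\label{eq-fill}
\sum_{z\in Z}\varphi_z(j)\,c_z(j)=H_M(j).
\end{equation}

For $z\in Z$ and $t>z_1$ define
$$
r_{(t,z)}=q_z\bigl(\varphi_z(t)-\varphi_z(t-1)\bigr)\ge0,
$$
and let $W$ be the set of those $(t,z)$ for which this number is positive. Then $\indeg M\le t\le\reg M$ on $W$, and
$$
\sum_{t\le j}r_{(t,z)}=q_z\varphi_z(j),\qquad \sum_t r_{(t,z)}=q_z.
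$$
The first equation and (\ref{eq-fill}) give $H_M=\sum_w r_wH_{E_w}$. The second one and (\ref{eq-sheaf}) show that $\sum_w r_w\delta^w$ agrees with $\eta(M)$ in the rows $i\ge2$. In the first row we obtain
$$
\sum_{w\in W}r_w\delta^w_{1,j}=\sum_{z\in Z}\bigl(1-\varphi_z(j)\bigr)c_z(j)=\gamma_{0,j}(\cF)-H_M(j)=\eta_{1,j}(M).
$$

It remains to see that $W$ is a chain. Two members with the same root sequence are comparable. Let $(t,z)$ and $(t',y)$ be in $W$ with $y<z$. Since $\varphi_z(t)>0$, we have $t>z_1\ge y_1$ and
$$
H_M(t)>A_z(t)\ge A_y(t)+c_y(t).
$$
Thus $\varphi_y(t)=1$, which forces $t'\le t$. Hence $(t',y)<(t,z)$.
\end{proof}

\begin{ex}
Let $n=3$, and let $E$ be the module of sections of $\Omega_{\PP^2}(2)$. This sheaf has the table $\gamma^z$ with $z=(-1,-3)$, and $H_E$ takes the values $3,8,15$ in the degrees $0,1,2$. Let $M=Sf+E_{\ge2}$, where $0\ne f\in E_0$. Then $H_M$ takes the values $1,3,15$, so $\varphi_z$ takes the values $\frac13,\frac38,1$. Therefore
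$$
\eta(M)=\tfrac58\,\delta^{(2,-1,-3)}+\tfrac1{24}\,\delta^{(1,-1,-3)}+\tfrac13\,\delta^{(0,-1,-3)}.
$$
\end{ex}

\section{Rationality and finiteness}\label{sec-rat}

Here we study the infinite part of the series in Theorem \ref{thm-main}, whose notation we keep. Let $W_s\subset W$ consist of the sequences with exactly $s$ roots. Since $W$ is a chain, every member of $W_s$ is larger than every member of $W_{s'}$ if $s>s'$. The entries of all members are bounded above. So $W_s$ is either finite or an infinite decreasing sequence $w^1>w^2>\cdots$.

\begin{thm}\label{thm-rat}
\begin{enumerate}
\item[(a)] All coefficients $r_w$ are rational.
\item[(b)] Assume that $W_s$ is infinite. Then there is an integer $k$ with $1\le k<s$ such that, after deleting finitely many members of $W_s$, the following holds. The entries $z_0,\dots,z_k$ are constant on $W_s$, and $z_{k+1}$ tends to $-\infty$. Row $k+1$ of $\sum_{w\in W_s}r_w\delta^w$ is positive for all $j<z_k$, and for $j\ll0$ it agrees with a rational polynomial of degree less than $k$.
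\end{enumerate}
\end{thm}

\begin{proof}
Call a table {\em good} if its entries are rational and each row agrees with a polynomial for $j\ll0$. Such a polynomial has rational coefficients. The tables $\eta(M)$ and $\delta^w$ are good.

We use descending induction on $s$. Assume that
$$
\eta'=\sum_{s'\le s}\ \sum_{w\in W_{s'}}r_w\delta^w
$$
is good, as is true for $s=n-1$. By Lemma \ref{lem-corner}(b), the leading coefficient of a good chain series is rational. Subtracting the leading term leaves a good table. Repeating this, we see that $r_w$ is rational for every $w\in W_s$. If $W_s$ is finite, the induction step is complete.

Let $W_s$ be infinite. We must prove (b) and show that $\sigma=\sum_{w\in W_s}r_w\delta^w$ is good. For this we may delete finitely many members of $W_s$ and subtract their terms from $\eta'$. Each coordinate is non-increasing along $W_s$, and $z_0\ge\indeg M$. So we may assume that $z_0,\dots,z_k$ are constant and that $z_{k+1}$ tends to $-\infty$, for some $k$ with $0\le k<s$.

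A member of $W$ that lies below all of $W_s$ has $z_{k+1}=-\infty$. Its table vanishes in the rows $i\ge k+2$. Hence $\sigma$ agrees with the good table $\eta'$ in these rows. In particular,
$$
\sum_{i\ge k+2}(-1)^{i-1}\sigma_{i,j}=Q(j)\quad\text{for } j\ll0
$$
with a rational polynomial $Q$.

Let $P=\sum_{w\in W_s}r_w\chi_w$ be the polynomial of Lemma \ref{lem-serre}. It vanishes at $z_1,\dots,z_k$. For $j<z_k$ the rows $1,\dots,k$ of $\sigma$ vanish, and the lemma gives
\begin{equation}\label{eq-P}
P(j)=(-1)^k\sigma_{k+1,j}+\sum_{i\ge k+2}(-1)^{i-1}\sigma_{i,j}.
\end{equation}
Thus $\sigma_{k+1,j}=U(j)$ for $j\ll0$, where $U=(-1)^k(P-Q)$.

Next we bound the degree of $U$. For $j<z_k$ we have
$$
\sigma_{k+1,j}=g(j)\prod_{l=1}^k(z_l-j),\qquad
g(j)=\sum_{w\in W_s,\ z_{k+1}<j}r_w\prod_{l=k+1}^s(j-z_l)>0.
$$
Fix $j_0<z_k$ and let $j\le j_0$. Each term of $g(j)$ is bounded by the corresponding term of the convergent sum $g(j_0)$. Moreover, each $w$ drops out of the sum once $j$ is small enough. Hence $g(j)\to0$ as $j\to-\infty$. It follows that $U\ne0$ and $\deg U<k$. In particular, $k\ge1$.

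The $k$ values $U(z_l)=(-1)^{k+1}Q(z_l)$, $1\le l\le k$, are rational. By interpolation, $U$ is a rational polynomial, and then so is $P$. This proves (b). By (\ref{eq-P}), row $k+1$ of $\sigma$ is rational. For $i\le k$, row $i$ equals $|P(j)|$ if $z_i<j<z_{i-1}$ and vanishes elsewhere. Hence $\sigma$ is good, and so is $\eta'-\sigma$.
\end{proof}

As a first consequence we settle the question left open in \cite{ES2}.

\begin{cor}\label{cor-ES}
For every coherent sheaf on $\PP$, the coefficients $q_z$ in Theorem \ref{thm-ES} are rational.
\end{cor}

\begin{proof}
The sheaf comes from a module $M$ with $H^0_\mm(M)=0$. By Theorem \ref{thm-main}, $q_z$ is a sum of finitely many coefficients $r_w$.
\end{proof}

A module $M$ is {\em generalized Cohen-Macaulay} if $H^i_\mm(M)$ has finite length for all $i<\dim M$. For $s=\dim E_w-1$ and $i\le s$, row $i$ of $\delta^w$ has finite support. So every $E_w$ has this property.

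\begin{cor}\label{cor-finite}
The chain $W$ is finite if $\dim M\le2$. If $M$ is generalized Cohen-Macaulay of dimension $d$, then $W$ is finite and $W=W_{d-1}$.
\end{cor}

\begin{proof}
If $w\in W_s$, then row $s+1$ of $\delta^w$ has infinite support, and so $s<\dim M$. By Theorem \ref{thm-rat}(b), $W_0$ and $W_1$ are always finite. This proves the first claim. In the second case, $W_s$ must be empty for $s<d-1$. If $W_{d-1}$ were infinite, then by Theorem \ref{thm-rat}(b) some row $k+1<d$ of $\eta(M)$ would have infinite support.
\end{proof}

The case $\dim M\le2$ recovers the decomposition of \cite{DS}. In the generalized Cohen-Macaulay case we can clear denominators and get an actual lexicographic module. In contrast to the passage to $U^{lex}$ in \cite[Example 6.1]{NR}, it preserves Vasconcelos' homological degree.

\begin{cor}
Let $M$ be generalized Cohen-Macaulay of dimension $d$ and of positive depth. Then there is an integer $N>0$ such that the modules $M^N$ and $\bigoplus_{w\in W}E_w^{Nr_w}$ have the same Hilbert function, the same local cohomology table, and the same homological degree.
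\end{cor}

\begin{proof}
Take a common denominator $N$ of the finitely many $r_w$. The first two assertions follow from Theorem \ref{thm-main}. The third one follows from them, because every generalized Cohen-Macaulay module $M'$ of dimension $d$ satisfies
$$
\hdeg M'=\deg M'+\sum_{i<d}\binom{d-1}{i}\dim_K H^i_\mm(M')
$$
by \cite[Proposition 4.1]{NR} and local duality.
\end{proof}

\section{Cones of tables}\label{sec-cones}

We now translate the decomposition into convex geometry. Row zero is unconstrained and independent of the other rows, so we omit it in the next theorem. For integers $a\le b$, let $\mathcal C(a,b)$ be the closure of the real convex cone spanned by the tables of the modules $M$ with
$$
H^0_\mm(M)=0,\qquad \indeg M\ge a,\qquad \reg M\le b.
$$

\begin{thm}\label{thm-cone}
The cone $\mathcal C(a,b)$ consists exactly of the chain series $\sum_{w\in W}r_w\delta^w$ with $a\le z_0\le b$ for all $w\in W$. Its extremal rays are exactly the rays spanned by the tables $\delta^w$ with $a\le z_0\le b$.
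\end{thm}

\begin{proof}
We have $\indeg E_w=\reg E_w=z_0$. So each of these series is a limit of elements of the cone.

For the converse, let $\Omega$ be the set of marked sequences with $a\le z_0\le b$. Give it the topology induced by $(\Z\cup\{-\infty\})^n$. It is a countable compact metrizable space. For fixed $i,j$, the function
$$
w\mapsto\delta^w_{i,j}/\chi_w(b)
$$
is continuous on $\Omega$. This follows from (\ref{eq-delta}), since $|j-z_l|/(b-z_l)\to1$ as $z_l\to-\infty$.

Let $\eta\in\mathcal C(a,b)$. Taking direct sums, we can write $\eta$ as the limit of rational multiples $\eta^\nu$ of tables of modules as above. By Theorem \ref{thm-main},
$$
\eta^\nu=\int_\Omega\frac{\delta^w}{\chi_w(b)}\,d\mu_\nu(w),
$$
where the measure $\mu_\nu$ is concentrated on a chain and gives $w$ the mass $r_w\chi_w(b)$. Its total mass is the value at $b$ of the polynomial in Lemma \ref{lem-serre}. This value is a fixed linear combination of entries of $\eta^\nu$, so it stays bounded. Hence a subsequence of the $\mu_\nu$ converges weakly to a measure $\mu$, and $\eta=\int\delta^w/\chi_w(b)\,d\mu$. As $\Omega$ is countable, this integral is a series.

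Suppose that $\mu$ had two incomparable atoms. They have neighborhoods such that each element of one is incomparable with each element of the other. Both neighborhoods would have positive mass under some $\mu_\nu$, which is impossible. So $\eta$ is a chain series.

By Lemma \ref{lem-corner}(c), a chain series with at least two terms is not proportional to its leading term. Hence it does not span an extremal ray. It remains to show that $\delta^w$ is extremal. If $\delta^w$ is a sum of two elements of $\mathcal C(a,b)$, we get a series
$$
\delta^w=\sum_{w'}r_{w'}\delta^{w'}
$$
with all $w'\in\Omega$. Lemma \ref{lem-corner}(a) gives $w'\le w$ for all $w'$ that occur. The left-hand side of the formula in Lemma \ref{lem-serre} depends only on the table, and for $\delta^w$ it vanishes if $j<z_0$. Since $\chi_{w'}(z'_0)>0$, this forces $z'_0\ge z_0$, and so $z_0'=z_0$. The columns $z_1,\dots,z_s$ of $\delta^w$ vanish, hence so do these columns of $\delta^{w'}$. As they lie to the left of $z'_0$, the numbers $z_1,\dots,z_s$ are roots of $w'$. Because $w'\le w$, there are no further roots. Thus $w'=w$.
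\end{proof}

Together with Theorem \ref{thm-main} and Corollary \ref{cor-finite}, this gives the following result.

\begin{cor}
\begin{enumerate}
\item[(a)] A linear inequality in finitely many entries holds for the tables of all modules if and only if it holds for all the modules $K(-j)$ and $E_w$.
\item[(b)] Let $1\le d\le n$. Up to positive rational multiples, the tables of generalized Cohen-Macaulay modules of dimension $d$ and positive depth are exactly the non-zero finite rational chain series whose members have $d-1$ roots. None of these $\delta^w$ is a non-negative combination of the others.
\end{enumerate}
\end{cor}

\section{Dimension three and counterexamples}\label{sec-three}

Let $C_d$ be the set of finite non-negative rational combinations of tables of modules of dimension at most $d$. No closure is taken here. De Stefani and Smirnov \cite{DS} asked if $C_d$ has a {\em minimal} generating set, that is, one in which no member is a finite non-negative rational combination of the others. They showed that this is true for $d\le2$. In this section we assume $n\ge3$. We determine $C_3$ and answer the question for all $d\ge3$.

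For an integer $A\ge2$, choose $\binom A2$ points of $\PP^2$ that lie on no curve of degree $A-2$. Let $J_A\subset K[x_1,x_2,x_3]$ be their ideal, viewed as an $S$-module. For integers $t>z$ we put
$$
J(A;t,z)=\bigl(J_A(A-2-z)\bigr)_{\ge t}.
$$

\begin{lem}\label{lem-points}
With $\lambda_b=\dfrac{2}{(b-1)b(b+1)}$ we have
$$
\eta(J(A;t,z))=\binom A2\sum_{b\ge A}\lambda_b\,\delta^{(t,z,z-b)}.
$$
\end{lem}

\begin{proof}
Both sides vanish in the columns $j\ge t$. Let $j<t$ and put $u=z-j$. Then column $j$ of the left-hand side lists the cohomology of $\cJ(A-2-u)$, where $\cJ$ is the ideal sheaf of the points. The sequence $(t,z,z-b)$ has the polynomial $u(u-b)$. Telescoping gives, for $B\ge2$,
\begin{equation}\label{eq-tel}
\sum_{b\ge B}\lambda_b(b-u)=\frac{2B-1-u}{B(B-1)}.
\end{equation}
Hence the alternating sum of column $j$ on the right-hand side is
$$
-\frac{u(2A-1-u)}2=\frac{(A-u)(A-u-1)}2-\binom A2.
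$$
This is the Euler characteristic of $\cJ(A-2-u)$.

If $u\le0$, both columns are concentrated in row one. If $0<u\le A$, both are concentrated in row two. So they agree for $u\le A$. If $u>A$, both are concentrated in the rows two and three. The entry in row two is $\binom A2$ on the left. It is also $\binom A2$ on the right, by (\ref{eq-tel}) with $B=u$. The entries in row three then agree as well.
\end{proof}

The series for the ideal of a single point appears in \cite{ES2}. Cones of tables of almost Cohen-Macaulay modules, such as $J_A$, are analyzed in \cite{Me}. The next theorem says that in dimension three the ideals $J_A$ account for all infinite series.

\begin{thm}\label{thm-three}
The cone $C_3$ is generated by the tables of the modules $K(-j)$, of the modules $E_w$ with at most two roots, and of the modules $J(A;t,z)$.
\end{thm}

\begin{proof}
Let $M\neq0$ have dimension at most three. We may assume that $H^0_\mm(M)=0$. By Theorem \ref{thm-rat}, the coefficients of its chain series are rational, and only $W_2$ can be infinite. Suppose that it is. Then $k=1$ in Theorem \ref{thm-rat}(b). So, apart from finitely many terms, the series is $\sum_b r_b\,\delta^{(t,z,z-b)}$ with fixed $t,z$ and $r_b\ge0$. Moreover, its second row is eventually a rational constant $e>0$. With $u=z-j$ this says
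$$
\sum_{b>u}r_b(b-u)=\frac eu\quad\text{for } u\gg0.
$$
Taking second differences in $u$, we get
$$
r_u=e\Bigl(\frac1{u-1}-\frac2u+\frac1{u+1}\Bigr)=e\,\lambda_u\quad\text{for } u\gg0.
$$
By Lemma \ref{lem-points}, for large $A$ the terms with $b\ge A$ add up to a positive rational multiple of $\eta(J(A;t,z))$. Only finitely many terms remain.
\end{proof}

\begin{cor}
If $3\le d\le n$, then $C_d$ has no minimal generating set.
\end{cor}

\begin{proof}
Suppose that $G$ is one. We first check that each $g\in G$ spans an extremal ray of $C_d$. Let $g=(cg+\alpha)+(c'g+\alpha')$, where $c,c'\ge0$ and $\alpha,\alpha'$ are non-negative combinations of other members of $G$. Then $(1-c-c')g=\alpha+\alpha'$. Minimality gives $c+c'\ge1$. Since all entries are non-negative, it follows that $\alpha=\alpha'=0$.

Now write $\eta(J_2)$ as a finite positive combination of members $g$ of $G$. Each such $g$ vanishes in the rows $i>3$, so it lies in $C_3$. Being extremal, it is proportional to one of the generators in Theorem \ref{thm-three}. The tables of the modules $J(A;t,z)$ are not extremal, because Lemma \ref{lem-points} gives
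$$
\binom A2^{-1}\eta(J(A;t,z))=\lambda_A\,\delta^{(t,z,z-A)}+\binom{A+1}2^{-1}\eta(J(A+1;t,z)).
$$
Hence $\eta(J_2)$ is a finite positive combination of tables $\eta(K(-j))$ and $\delta^w$. As $j\to-\infty$, the second row of such a combination is either eventually zero or unbounded. But $\dim_KH^2_\mm(J_2)_j=1$ for all $j<0$. This is a contradiction.
\end{proof}

\section{Algorithms}\label{sec-alg}

The proof of Theorem \ref{thm-main} passes through the sheaf of $M$. However, the decomposition can be read off directly from the local cohomology table. The procedure is the analogue of the greedy algorithms of \cite{BS,ES1,ES2}.

\begin{alg}\label{alg}
Let $M$ be a finitely generated graded $S$-module. Let $\eta$ be its local cohomology table with row zero replaced by zeros. As long as $\eta\ne0$, repeat the following steps.
\begin{enumerate}
\item Compute $w=(z_0>\dots>z_s)=\rho(\eta)$.
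\item Let $r_w$ be the least of the quotients $\eta_{i,j}/\delta^w_{i,j}$, where $1\le i\le s+1$, $j=z_{i-1}-1$, and $\delta^w_{i,j}\ne0$.
\item Record $(w,r_w)$ and replace $\eta$ by $\eta-r_w\delta^w$.
\end{enumerate}
The recorded pairs are the terms of the chain series of $M/H^0_\mm(M)$, starting from the top. The procedure stops if and only if the chain is finite. In particular, it stops if $M$ is generalized Cohen-Macaulay or if $\dim M\le2$.
\end{alg}

\begin{proof}
By Theorem \ref{thm-main}, the initial table is a chain series. By Lemma \ref{lem-corner}(b), each round removes the leading term. The last assertion is Corollary \ref{cor-finite}.
\end{proof}

\begin{ex}
Let $M=K[x_1,x_2]\oplus K[x_1](-2)$. Then $\eta_{1,j}=1$ for $j\le1$, and $\eta_{2,j}=-j-1$ for $j\le-2$. All other entries vanish. The algorithm returns
$$
\eta(M)=\tfrac12\,\delta^{(2,-1)}+\tfrac12\,\delta^{(1,-1)}+\delta^{(0)}.
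$$
The obvious decomposition $\delta^{(0,-1)}+\delta^{(2)}$ is different, because its two sequences are incomparable.
\end{ex}

\begin{rem}
If the chain is infinite, Algorithm \ref{alg} lists the members of the first infinite set $W_s$ without ever leaving it. Once the constant entries $z_0,\dots,z_k$ are known, the proof of Theorem \ref{thm-rat} gives the sum of all remaining terms of $W_s$ by interpolation, and the algorithm can be resumed. In dimension three, Theorem \ref{thm-three} shows that a sufficiently late tail of such a set is a multiple of the table of a module. We do not know if this is true in higher dimensions.
\end{rem}

\end{document}
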